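\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\scshape A sharp edge bound for disc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an intersection graph of $n$ discs of arbitrary radii with clique number $\omega$ has at most $(\omega-1)(2n-\omega)$ edges. The same holds for homothets of any convex body in the plane and, more generally, for convex pseudo-discs. For every $\omega$ the coefficient of $n$ is optimal, already for unit discs. This establishes, in a stronger form, the conjecture of Esperet, Julliot and de Mesmay that unit disc graphs have average degree at most $4\omega$. It also gives $\chi\le 4\omega-4$ for all disc graphs with $\omega\ge2$, improving the bound $6\omega-6$ from the 1990s, and lowers the Gerke--McDiarmid bound on the fractional chromatic number of unit disc graphs from $2.155\,\omega$ to $2.13\,\omega$.
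\end{abstract}

\section{Introduction}
The \emph{intersection graph} of a finite family of sets has one vertex for each member of the family, and two vertices are adjacent when the corresponding sets meet. A \emph{disc graph} is an intersection graph of closed discs in the plane, and it is a \emph{unit disc graph} if the discs have equal radii. A \emph{convex body} is a compact convex set with non-empty interior, and its \emph{homothets} are the translates of its dilations by positive factors. We write $e(G)$, $\omega(G)$, $\chi(G)$ and $\chi_f(G)$ for the number of edges, the clique number, the chromatic number and the fractional chromatic number of a graph $G$.

Our motivation comes from two related questions. The first is how large $\chi$ can be in terms of $\omega$ in a geometric class of graphs; see Scott and Seymour~\cite{SS20} for a survey. Lichev and Mihaylov~\cite{LM} studied it for annulus graphs in $\mathbb R^d$, which generalise unit disc graphs. They showed that $\chi/\omega$ is at most exponential in $d$, and pointed out how poorly the constants are understood in the plane. The standard upper bounds there come from finding one vertex of small degree. The neighbours of a smallest disc are covered by six cliques, which leads to $\chi\le 6\omega-6$ for disc graphs with $\omega\ge2$~\cite{MBHRR95, MPW98}. Kim, Kostochka and Nakprasit~\cite{KKN04} extended this bound to homothets of any planar convex body. To our knowledge the factor $6$ has not been improved since, even for discs. For unit discs, Peeters~\cite{Pee91} obtained $\chi\le3\omega-2$ by looking at an extreme disc, and Gerke and McDiarmid~\cite{GM01} proved $\chi_f\le(1+2/\sqrt3)\,\omega\approx2.155\,\omega$. A recent account is given by da Fonseca and Dutta~\cite{FD26}.

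The second question is of Tur\'an type: how many edges can such a graph have if its clique number is $\omega$? The six cliques above bound the average degree by $12\omega$ for disc graphs and by $6\omega$ for unit disc graphs. Esperet, Julliot and de Mesmay~\cite{EJM23} improved the latter bound to $5.68\,\omega$ and conjectured that the truth is $4\omega$, the value attained asymptotically by uniformly distributed centres. They also exhibited an obstacle: the conjecture becomes false if one only counts cliques whose discs have a common point. A proof therefore has to find cliques whose shape depends on the configuration.

\subsection{Our results}
We answer the second question for all disc graphs and deduce new bounds for the first. An \emph{outer tangent} of two convex bodies is a line that supports both and leaves them on the same side. We call planar convex bodies \emph{convex pseudo-discs} if any two of them have at most two outer tangents.\footnote{For bodies in general position this is the usual requirement that any two boundaries cross at most twice. We only use the formulation with tangents.} Let $\mathcal D$ be the class of intersection graphs of convex pseudo-discs. It contains all disc graphs, and all intersection graphs of homothets of a planar convex body (Lemma~\ref{lem homothets}).

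\begin{theorem}\label{thm 1}
Let $n\ge\omega\ge1$ be integers.
\begin{enumerate}[(i)]
\item\label{pt 1} Every graph $G\in\mathcal D$ with $n$ vertices and clique number $\omega$ satisfies
\[
e(G)\le(\omega-1)(2n-\omega).
\]
\item\label{pt 2} For fixed $\omega$ and large $n$, there is a unit disc graph with $n$ vertices, clique number $\omega$ and $2(\omega-1)n-O_\omega(\sqrt n)$ edges.
\end{enumerate}
\end{theorem}

Thus, for every $\omega$, the supremum of the average degree is exactly $4(\omega-1)$, whether one considers unit discs, arbitrary discs or convex pseudo-discs. In particular, the conjecture from~\cite{EJM23} is true. Since Theorem~\ref{thm 1} applies to every induced subgraph, it also improves the colouring bound of~\cite{KKN04, MBHRR95, MPW98}.

\begin{theorem}\label{thm 2}
Every graph $G\in\mathcal D$ with clique number $\omega\ge2$ is $(4\omega-5)$-degenerate. Hence its chromatic number and its list chromatic number are at most $4\omega-4$.
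\end{theorem}

For unit discs, control of the average degree allows us to go below the constant of Gerke and McDiarmid.

\begin{theorem}\label{thm 3}
Every unit disc graph $G$ satisfies $\chi_f(G)\le2.13\,\omega(G)$.
\end{theorem}

\paragraph{Outline of the proofs.} For Theorem~\ref{thm 1} we project the bodies onto a line that rotates through half a turn. The $2n$ endpoints of the projections trace $2n$ wires, which cross at the common tangents. Two disjoint bodies produce at most four crossings and two intersecting bodies at most two. An upper bound on the number of edges is therefore a consequence of a \emph{lower} bound on the number of crossings.

Rotating by $\pi$ reverses the order of the wires, so they lie on a M\"obius band. A closed route going once around the band determines a clique, formed by the bodies whose wires it avoids. Hence every such route crosses at least $L=2(n-\omega)$ wires. We deduce that the $L$ middle levels of the diagram form a sorting network, which accounts for $\binom L2$ crossings. Each of the $L$ sorted trajectories describes a closed polygon with at least three cusps, and the cusps account for $3L/2$ further crossings.

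Several of these ingredients have a history. The encoding of convex sets by rotating projections appears in the work of Goodman and Pollack~\cite{GP08}. The passage from long closed routes to many crossings is a monotone form of Lins's minimax theorem in the projective plane~\cite{Lin81}, and may be seen as a discrete relative of Pu's systolic inequality~\cite{Pu52}. Our proof of it uses the known link between sorting networks and distance matrices, see Tiskin~\cite{Tis15}. Sorting the middle levels of a diagram on the M\"obius band is the method by which Pilaud and Pocchiola~\cite{PP12} treat multi-pseudotriangulations, building on Pocchiola and Vegter~\cite{PV96}. The existence of three cusps is a classical fact. What appears to be new is that the clique number controls the length of closed routes, and the use of this machinery to count intersecting pairs. We prove everything that we need from it.

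\paragraph{Plan of the paper.} Theorem~\ref{thm 1} is proved in Section~\ref{sec 1}, and Theorems~\ref{thm 2} and~\ref{thm 3} in Section~\ref{sec 2}. Section~\ref{sec discussion} contains remarks and open problems.

\section{Proof of Theorem~\ref{thm 1}}\label{sec 1}
Set $u(\theta)=(\cos\theta,\sin\theta)$ and $u'(\theta)=(-\sin\theta,\cos\theta)$. The support function of a compact convex set $K$ is
\[
h_K(\theta)=\max_{p\in K}\,\langle p,u(\theta)\rangle.
\]
The outer tangents of two bodies $A$ and $B$ correspond to the zeros of $h_A-h_B$ in $[0,2\pi)$. For a convex body $K$, the function $h_K$ has no zero if the origin is interior to $K$. If the origin is outside $K$, it has exactly two zeros in $[0,2\pi)$, given by the two supporting lines through the origin. We first check the claim about homothets.

\begin{lemma}\label{lem homothets}
Every intersection graph of homothets of a planar convex body belongs to $\mathcal D$.
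\end{lemma}
\begin{proof}
Enlarge every homothet slightly about an interior point, so that intersecting pairs have a common interior point and disjoint pairs stay disjoint. Small translations of the individual bodies now preserve the graph. If $A=a+rC$ and $B=b+sC$ with $r\ge s$, then $h_A-h_B$ is the support function of $a-b+(r-s)C$, which is a convex body or a point. After generic small translations, the origin is on the boundary of none of these sets. Each of the differences then has at most two zeros.
\end{proof}

\subsection{Proof of the upper bound}
Fix convex pseudo-discs $C_1,\dots,C_n$, let $G$ be their intersection graph on the vertex set $[n]$, and put $\omega=\omega(G)$. To avoid degeneracies, we replace the bodies by polygons.

\begin{lemma}\label{lem polygons}
There are a finite set $\Theta\subset(0,\pi)$ with $|\Theta|\ge2$ and convex polygons $P_1,\dots,P_n$ with the following properties.
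\begin{enumerate}[(a)]
\item The outer normals of the sides of each $P_i$ are exactly the vectors $\pm u(\theta)$ with $\theta\in\Theta$.
\item If $ij\in E(G)$, then $P_i$ and $P_j$ have a common interior point. All other pairs are disjoint.
\item For $i\ne j$, the function $h_{P_i}-h_{P_j}$ has no more zeros in $[0,2\pi)$ than $h_{C_i}-h_{C_j}$.
\item Define $f_i^+(\theta)=h_{P_i}(\theta)$ and $f_i^-(\theta)=-h_{P_i}(\theta+\pi)$. At every $\theta\in[0,\pi]$ at most one pair among these $2n$ functions agree, and no pair does if $\theta\in\Theta\cup\{0,\pi\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two disjoint bodies have disjoint projections onto $u(\theta)$ for a non-empty open set of angles $\theta$. Choose $\Theta$, with at least two elements, so that it contains such an angle for every disjoint pair, and so that $\widehat\Theta=\Theta\cup(\Theta+\pi)$ avoids the finitely many zeros of the functions $h_{C_i}-h_{C_j}$. Set
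\[
P_i=\{p:\langle p,u(\theta)\rangle\le c_{i,\theta}\text{ for all }\theta\in\widehat\Theta\},
\]
where at first $c_{i,\theta}=h_{C_i}(\theta)+\varepsilon$ for a small $\varepsilon>0$. The polygon $P_i$ is circumscribed about the $\varepsilon$-neighbourhood of $C_i$. This neighbourhood has a unique supporting line at every boundary point, so each inequality defines a side of positive length. This gives (a), and (b) holds for small $\varepsilon$. Moreover, $c_{i,\theta}-c_{j,\theta}$ is non-zero and has the sign of $h_{C_i}(\theta)-h_{C_j}(\theta)$. All of this survives a small perturbation of the numbers $c_{i,\theta}$.

Consider an arc $[\alpha,\beta]$ between two cyclically consecutive angles of $\widehat\Theta$. Its length is less than $\pi$, and on it each $f_i^\pm$ equals $\langle p,u(\theta)\rangle$ for a fixed vertex $p$ of $P_i$. Hence $h_{P_i}-h_{P_j}$ has one zero on the arc if its signs at the two ends differ, and none otherwise. The intermediate value theorem, applied to $h_{C_i}-h_{C_j}$, gives (c).

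Finally, the $2n$ functions are determined on the arc by their $4n$ values at $\alpha$ and $\beta$, which up to sign are $4n$ different parameters $c_{i,\theta}$. Agreement of two functions at a prescribed angle is a non-trivial linear condition on these parameters. Agreement of two different pairs $\{f,g\}$ and $\{\bar f,\bar g\}$ at the same angle forces the non-trivial polynomial condition
\[
(f-g)(\alpha)\,(\bar f-\bar g)(\beta)=(f-g)(\beta)\,(\bar f-\bar g)(\alpha).
\]
A generic small perturbation therefore ensures (d).
\end{proof}

We call the functions $f_i^\pm$ on $[0,\pi]$ \emph{wires}, refer to the superscript as the \emph{sign} of the wire, and think of $\theta$ as time. The projection of $P_i$ onto $u(\theta)$ is the interval $[f_i^-(\theta),f_i^+(\theta)]$. For $\theta\notin\Theta$, the \emph{contact point} of $f_i^\sigma$ is the unique vertex $p$ of $P_i$ with $f_i^\sigma(\theta)=\langle p,u(\theta)\rangle$.

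When two wires meet, their difference is locally $\langle p-q,u(\theta)\rangle$ with $p\neq q$. Its zero is simple, so the wires cross. Let $t_1<\dots<t_m$ be the times of the crossings, and set $t_0=0$ and $t_{m+1}=\pi$. At all other times we \emph{rank} the wires from $1$ to $2n$ in increasing order. The $k$-th crossing exchanges the wires of two consecutive ranks, which we denote by $g_k$ and $g_k+1$. Since $u(\pi)=-u(0)$, the two ends of the diagram are related as follows.
\begin{equation}\label{eq twist}
\parbox{0.85\textwidth}{If $f_i^\sigma$ has rank $r$ and contact point $p$ at time $0$, then $f_i^{-\sigma}$ has rank $2n+1-r$ and contact point $p$ at time $\pi$.}
\end{equation}

The proof compares two estimates for $m$. The first is a direct count.

\begin{lemma}\label{lem few}
We have $m\le 2n(n-1)-2e(G)$.
\end{lemma}
\begin{proof}
The two wires of one polygon never meet. Fix $i\ne j$. The crossings between their wires of equal sign correspond to the zeros of $h_{P_i}-h_{P_j}$ in $[0,2\pi)$, so there are at most two. The crossings between their wires of opposite signs correspond to the zeros in $[0,2\pi)$ of $h_{P_i}(\theta)+h_{P_j}(\theta+\pi)$. This is the support function of $P_i-P_j=\{p-q:p\in P_i,\ q\in P_j\}$. It has no zero if $ij\in E(G)$, and two zeros otherwise. Summing over the pairs gives $m\le4\binom n2-2e(G)$.
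\end{proof}

The second estimate is the core of the argument. From now on, set $L=2(n-\omega)$.

\begin{lemma}\label{lem many}
We have $m\ge\binom L2+\frac{3L}2$.
\end{lemma}

Its proof requires three auxiliary lemmas. A \emph{route} is a sequence of integers $a_0,\dots,a_{m+1}$ in $[0,2n]$ such that
\[
a_{m+1}=2n-a_0\qquad\text{and}\qquad a_k\ne g_k\text{ for all }k\in[m].
\]
Its \emph{cost} is $\sum_{k=0}^m|a_{k+1}-a_k|$. One may picture a curve that has $a_k$ wires below it at time $t_k$, avoids the crossings, and pays for each wire it traverses.

\begin{lemma}\label{lem route}
Every route has cost at least $L$.
\end{lemma}
\begin{proof}
Let $S_k$ be the set of the $a_k$ lowest wires at time $t_k$. As $a_k\ne g_k$ for $k\in[m]$, this set is well defined, and it remains the set of the $a_k$ lowest wires on the open intervals between crossings on either side of $t_k$. In particular, $S_k$ and $S_{k+1}$ are nested.

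Let $s_k(i)\in\{0,1,2\}$ be the number of wires of $P_i$ in $S_k$. By the nesting, the cost of the route equals
\[
\sum_{i=1}^n\sum_{k=0}^m|s_{k+1}(i)-s_k(i)|.
\]
By~\eqref{eq twist} and the condition $a_{m+1}=2n-a_0$, we have $s_{m+1}(i)=2-s_0(i)$. Hence the inner sum is at least $2$ unless $s_k(i)=1$ for all $k$. Let $K$ be the set of indices $i$ with the latter property.

If $i,j\in K$, then every $S_k$ contains $f_i^-$ and $f_j^-$, and contains neither $f_i^+$ nor $f_j^+$. Consequently, $f_i^-\le f_j^+$ and $f_j^-\le f_i^+$ throughout $[0,\pi]$. The projections of $P_i$ and $P_j$ thus meet in every direction, so no line strictly separates the two polygons, and they intersect. Therefore $K$ is a clique, and the cost is at least $2(n-|K|)\ge L$.
\end{proof}

Next, we send $L$ tokens along the wires. At time $0$, for each $j\in\{\omega+1,\dots,2n-\omega\}$, place a token with label $j$ on the wire of rank $j$. The tokens will always occupy these $L$ ranks. Call the $k$-th crossing \emph{central} if $\omega<g_k<2n-\omega$, that is, if both of its wires carry a token. At the $k$-th crossing we proceed as follows.
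\begin{itemize}
\item If the crossing is central and the token of rank $g_k$ has a smaller label than the token of rank $g_k+1$, both tokens stay on their wires and thereby exchange ranks. We call this crossing a \emph{swap}.
\item Otherwise, all tokens keep their ranks. Any token of rank $g_k$ or $g_k+1$ then passes to the other wire of the crossing, and we say that it \emph{turns}.
\end{itemize}

\begin{lemma}\label{lem sort}
At time $\pi$, the token with label $j$ has rank $2n+1-j$. Moreover, there are exactly $\binom L2$ swaps.
\end{lemma}
\begin{proof}
Let $J$ be the set of integers in $[\omega,2n-\omega]$, and fix $a\in J$. Call a token \emph{small} if its label is at most $a$, and \emph{large} otherwise. For $b\in J$, define
\[
\varphi_k(b)=\#\{\text{small tokens of rank}>b\}+\#\{\text{large tokens of rank}\le b\},
\]
where ranks are taken just after time $t_k$. Thus $\varphi_0(b)=|a-b|$.

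We claim that for all $k\in[m]$ and $b\in J$ there is $b'\in J$ such that
\begin{equation}\label{eq step}
\varphi_k(b)=\varphi_{k-1}(b')+|b-b'|,\qquad\text{and $b'\ne g_k$ if the $k$-th crossing is central.}
\end{equation}
Indeed, $\varphi_k(b)=\varphi_{k-1}(b)$ unless the crossing is central and $b=g_k$, so outside this case we take $b'=b$. In the remaining case, just after the crossing, the token of rank $b$ has a larger label than the token of rank $b+1$. Hence the former is large or the latter is small. If the former is large, then $\varphi_k(b)=\varphi_k(b-1)+1$, and we take $b'=b-1$. If the latter is small, then $\varphi_k(b)=\varphi_k(b+1)+1$, and we take $b'=b+1$. In both cases $\varphi_k(b')=\varphi_{k-1}(b')$, which proves~\eqref{eq step}.

Set $a_{m+1}=2n-a$. For $k=m,\dots,1$, let $a_k$ be the value of $b'$ that~\eqref{eq step} provides for $b=a_{k+1}$. Finally, set $a_0=a$. Then
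\[
\varphi_m(2n-a)=\sum_{k=0}^m|a_{k+1}-a_k|.
\]
If some $a_k$ equals $\omega$ or $2n-\omega$, this sum is at least $|a-a_k|+|2n-a-a_k|=L$. Otherwise, $\omega<a_k<2n-\omega$ for all $k$, so $a_k\ne g_k$ also holds at the crossings that are not central. The sequence is then a route, and the sum is at least $L$ by Lemma~\ref{lem route}.

In either case, $\varphi_m(2n-a)$ counts all $L$ tokens. This means that a token has final rank greater than $2n-a$ exactly when its label is at most $a$. Taking $a=j$ and $a=j-1$ shows that the token with label $j$ has final rank $2n+1-j$. In particular, the order of the tokens is completely reversed. Each swap creates exactly one new inverted pair, so there are $\binom L2$ swaps.
\end{proof}

It remains to show that many crossings are not swaps. To a token that turns $r$ times we attach the word
\[
\sigma_0\,\tau_1\,\sigma_1\,\tau_2\cdots\tau_r\,\sigma_r
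\]
in the letters $+$ and $-$. Here $\sigma_0,\dots,\sigma_r$ are the signs of the wires that it uses, in order. The letter $\tau_s$ is $+$ if, at its $s$-th turn, the token has the higher of the two ranks involved, and $-$ otherwise. A \emph{sign change} is a pair of consecutive letters that differ.

\begin{lemma}\label{lem cusps}
The word of every token has at least three sign changes.
\end{lemma}
\begin{proof}
Let $p(\theta)$ be the contact point of the wire carrying the token. By Lemma~\ref{lem sort} and~\eqref{eq twist}, we have $p(\pi)=p(0)$ and $\sigma_r=-\sigma_0$. The number of sign changes is therefore odd, and we only need to show that it is not $1$.

The function $p$ is piecewise constant. We claim that its jump at a time $\theta$ has the form $\lambda(\theta)u'(\theta)$ with $\lambda(\theta)\neq0$, and we determine the sign of $\lambda(\theta)$. There are two kinds of jumps.
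\begin{itemize}
\item Suppose that $\theta\in\Theta$ and the token is on $f_i^\sigma$. Then $p$ moves counterclockwise along the side of $P_i$ with outer normal $\sigma u(\theta)$. So the jump has the stated form, and $\lambda(\theta)$ has sign $\sigma$.
\item Suppose that the token makes its $s$-th turn at time $\theta$, and that $p$ jumps from $q_1$ to $q_2$. The two wires agree at $\theta$, so $q_2-q_1=\lambda(\theta)u'(\theta)$, where $\lambda(\theta)$ is the derivative at $\theta$ of the function $\langle q_2-q_1,u(\cdot)\rangle$. If $\tau_s=+$, the token is on the higher wire both before and after the crossing, so this function passes from negative to positive values. If $\tau_s=-$, the opposite happens. As the zero is simple, $\lambda(\theta)$ has sign $\tau_s$.
\end{itemize}

Suppose that there is exactly one sign change. One of its two letters belongs to a turn; let $\theta_0\in(0,\pi)$ be the time of that turn. Then $\lambda(\theta)$ has sign $\sigma_0$ for all jumps before $\theta_0$, and sign $-\sigma_0$ for all jumps after $\theta_0$. Summing over the jumps gives
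\[
0=\langle p(\pi)-p(0),u(\theta_0)\rangle=\sum_\theta\lambda(\theta)\sin(\theta_0-\theta).
\]
Every term with $\theta\ne\theta_0$ is non-zero and has sign $\sigma_0$. Such terms exist, since $p$ jumps at every $\theta\in\Theta$. This is a contradiction.
\end{proof}

We can now bound the number of crossings from below.

\begin{proof}[Proof of Lemma~\ref{lem many}]
Every sign change involves the letter of one turn, and we charge it to the crossing where this turn takes place. Swaps receive no charge. Consider any other crossing, and let $\sigma$ and $\bar\sigma$ be the signs of its higher and its lower wire just before the crossing. The token of the higher rank, if present, reads $(\sigma,+,\bar\sigma)$ there. The token of the lower rank, if present, reads $(\bar\sigma,-,\sigma)$. Each of $\sigma$ and $\bar\sigma$ differs from exactly one of $+$ and $-$, so these two triples have two sign changes in total. Each crossing is thus charged at most twice.

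By Lemma~\ref{lem cusps}, the total charge is at least $3L$. Hence at least $3L/2$ crossings are not swaps, and Lemma~\ref{lem sort} supplies $\binom L2$ swaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 1}~\eqref{pt 1}]
Lemmas~\ref{lem few} and~\ref{lem many} give
\[
2n(n-1)-2e(G)\ge m\ge\frac{L(L+2)}2=2(n-\omega)(n-\omega+1).
\]
Therefore $e(G)\le n(n-1)-(n-\omega)(n-\omega+1)=(\omega-1)(2n-\omega)$.
\end{proof}

\subsection{Proof of the lower bound}
We identify a unit disc graph with a set of points, two of which are adjacent when their distance is at most $1$.

\begin{proof}[Proof of Theorem~\ref{thm 1}~\eqref{pt 2}]
Let $\Lambda$ be the lattice generated by $(1,0)$ and $(1/2,\sqrt3/2)$, and set $\Lambda_j=\Lambda+(j/(2\omega),0)$ for $j\in[\omega]$. Three of the six unit vectors $v\in\Lambda$ have first coordinate at most $-1/2$. For these vectors and $0<s<1/2$,
\[
|v+(s,0)|^2\le1-s+s^2<1.
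\]
The zero vector also satisfies $|v+(s,0)|<1$, and the case $-1/2<s<0$ is symmetric. So, for $i\ne j$, every point of $\Lambda_i$ has four points of $\Lambda_j$ at distance less than $1$.

Only finitely many distances arise in this way. Dilate the whole configuration by a factor slightly larger than $1$, so that all of them stay below $1$. Each $\Lambda_j$ becomes an independent set, and the $\omega$ translates of a point of $\Lambda$ still form a clique. We obtain a periodic unit disc graph with clique number $\omega$ and minimum degree at least $4(\omega-1)$. Keep the $n$ points closest to the origin. All but $O_\omega(\sqrt n)$ of them retain all their neighbours, which proves the claim.
\end{proof}

\section{Proofs of Theorems~\ref{thm 2} and~\ref{thm 3}}\label{sec 2}

\begin{proof}[Proof of Theorem~\ref{thm 2}]
An induced subgraph of $G$ with $n'\ge1$ vertices belongs to $\mathcal D$ and has clique number $\omega'\le\omega$. By Theorem~\ref{thm 1}, it has at most $(\omega'-1)(2n'-\omega')<2(\omega-1)n'$ edges. Hence it has a vertex of degree at most $4\omega-5$. Removing such vertices one at a time and colouring greedily in the reverse order succeeds for any lists of size $4\omega-4$.
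\end{proof}

For Theorem~\ref{thm 3} we start from the random strips of Gerke and McDiarmid~\cite{GM01}, who place them at distance $1$ from each other. We move the strips closer together and choose their direction at random. Theorem~\ref{thm 1} then bounds the cost of the resulting conflicts. We need the following known fact, see~\cite{GSW98}.

\begin{lemma}\label{lem strip}
A unit disc graph $H$ whose points lie in a strip of width $\sqrt3/2$ satisfies $\chi(H)=\omega(H)$.
\end{lemma}
\begin{proof}
Assume that the strip is horizontal. The first coordinates of two non-adjacent points differ by more than $1/2$. Hence the relation of being non-adjacent and further to the left is transitive. Its chains are independent sets and its antichains are cliques, so Dilworth's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 3}]
Let $G=(V,E)$ and $\omega=\omega(G)$. By linear programming duality, it suffices to find, for any weights $y:V\to[0,\infty)$, an independent set of weight at least $y(V)/(2.13\,\omega)$. Applying Theorem~\ref{thm 1} to the level sets $V_s=\{p:y(p)>s\}$, we get
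\begin{equation}\label{eq layers}
\sum_{pq\in E}\min\{y(p),y(q)\}=\int_0^\infty e(G[V_s])\,ds\le2\omega\int_0^\infty|V_s|\,ds=2\omega\,y(V).
\end{equation}

Put $w=\sqrt3/2$, $\alpha=0.37$, $\ell=w+\cos\alpha$ and $\beta=\sin\alpha-\alpha\cos\alpha$. Choose $\theta\in[0,2\pi)$ and $z\in[0,\ell)$ independently and uniformly, and consider the strips
\[
\{p:z+j\ell\le\langle p,u(\theta)\rangle\le z+j\ell+w\},\qquad j\in\mathbb Z.
\]
By Lemma~\ref{lem strip}, the vertices of each strip can be properly coloured with the colours in $[\omega]$. In each strip, select one of the $\omega$ colours uniformly and independently. Let $X$ be the union of the selected colour classes. Every vertex belongs to $X$ with probability $w/(\ell\omega)$.

Two adjacent vertices can both belong to $X$ only if they lie in different strips. In that case, a whole gap of width $\cos\alpha$ lies between their projections onto $u(\theta)$. Since the vertices are at distance at most $1$, this has probability at most
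\[
\frac1{2\pi\ell}\int_0^{2\pi}\max\{|\cos t|-\cos\alpha,0\}\,dt=\frac{2\beta}{\pi\ell}.
\]
Hence both belong to $X$ with probability at most $2\beta/(\pi\ell\omega^2)$.

From every edge inside $X$, delete an endpoint of smaller weight. The remaining set is independent, and by~\eqref{eq layers} its expected weight is at least
\[
\frac{w}{\ell\omega}\,y(V)-\frac{2\beta}{\pi\ell\omega^2}\cdot2\omega\,y(V)=\frac{w-4\beta/\pi}{\ell}\cdot\frac{y(V)}{\omega}.
\]
Finally, $\ell<1.7985$ and $w-4\beta/\pi>0.8447$, so $\ell/(w-4\beta/\pi)<2.13$.
\end{proof}

\section{Discussion}\label{sec discussion}
The proof of Theorem~\ref{thm 1} gives slightly more than we stated. If one body lies in the interior of another, the pair has no outer tangent and contributes no crossing in Lemma~\ref{lem few}. Writing $e_0$ for the number of such pairs, we obtain
\[
e(G)+e_0\le(\omega-1)(2n-\omega).
\]
In this form the bound is attained for all $n\ge\omega\ge1$: take $n-\omega+1$ disjoint discs and surround them with $\omega-1$ strictly nested ones.

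We have not determined the largest possible ratio $\chi/\omega$, either for disc graphs or for unit disc graphs, and Theorem~\ref{thm 3} concerns fractional colourings only. For $\omega=2$, the bound on the list chromatic number in Theorem~\ref{thm 2} is tight. Indeed, all planar graphs are disc graphs by Koebe's theorem, and Voigt~\cite{Voi95} found a triangle-free planar graph that is not $3$-choosable. For large $\omega$, Theorem~\ref{thm 1}~\eqref{pt 2} shows that the factor $4$ cannot be lowered through a better bound on the average degree.

Convexity enters our argument through the tangent lines, and it is natural to ask whether it is needed. The sampling method of Clarkson and Shor~\cite{CS89} gives $O(\omega n)$ edges for arbitrary pseudo-discs, with a larger constant.

\begin{conjecture}
Consider $n$ closed Jordan regions whose boundaries pairwise meet in at most two points. If their intersection graph has clique number $\omega$, then it has at most $2(\omega-1)n$ edges.
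\end{conjecture}

Finally, one may ask about the unit ball graphs in $\mathbb R^d$ considered in~\cite{LM}. By the isodiametric inequality, a fine grid in a large cube has average degree $(2^d-o(1))\,\omega$. Is the average degree always at most $2^d\omega$? This is easy for $d=1$, and Theorem~\ref{thm 1} settles the case $d=2$. We do not know the answer for any $d\ge3$.

\begin{thebibliography}{99}

\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4 (1989).

\bibitem{EJM23} L.~Esperet, S.~Julliot and A.~de Mesmay. Distributed coloring and the local structure of unit-disk graphs. \emph{Theoret. Comput. Sci.} 944 (2023). arXiv:2106.12322.

\bibitem{FD26} G.~D. da Fonseca and K.~Dutta. A 2.05-approximation for unit disk graph coloring. arXiv:2611.31008 (2026).

\bibitem{GM01} S.~Gerke and C.~McDiarmid. Graph imperfection, I. \emph{J. Combin. Theory Ser. B} 83 (2001).

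\bibitem{GP08} J.~E. Goodman and R.~Pollack. The combinatorial encoding of disjoint convex sets in the plane. \emph{Combinatorica} 28 (2008).

\bibitem{GSW98} A.~Gr\"af, M.~Stumpf and G.~Wei{\ss}enfels. On coloring unit disk graphs. \emph{Algorithmica} 20 (1998).

\bibitem{KKN04} S.-J. Kim, A.~Kostochka and K.~Nakprasit. On the chromatic number of intersection graphs of convex sets in the plane. \emph{Electron. J. Combin.} 11 (2004), R52.

\bibitem{LM} L.~Lichev and T.~Mihaylov. Annulus graphs in $\mathbb R^d$. arXiv:2112.09453 (2021).

\bibitem{Lin81} S.~Lins. A minimax theorem on circuits in projective graphs. \emph{J. Combin. Theory Ser. B} 30 (1981).

\bibitem{MPW98} E.~Malesi\'nska, S.~Piskorz and G.~Wei{\ss}enfels. On the chromatic number of disk graphs. \emph{Networks} 32 (1998).

\bibitem{MBHRR95} M.~V. Marathe, H.~Breu, H.~B. Hunt III, S.~S. Ravi and D.~J. Rosenkrantz. Simple heuristics for unit disk graphs. \emph{Networks} 25 (1995).

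\bibitem{Pee91} R.~Peeters. On coloring $j$-unit sphere graphs. Report FEW 512, Tilburg University (1991).

\bibitem{PP12} V.~Pilaud and M.~Pocchiola. Multitriangulations, pseudotriangulations and primitive sorting networks. \emph{Discrete Comput. Geom.} 48 (2012).

\bibitem{PV96} M.~Pocchiola and G.~Vegter. Topologically sweeping visibility complexes via pseudotriangulations. \emph{Discrete Comput. Geom.} 16 (1996).

\bibitem{Pu52} P.~M. Pu. Some inequalities in certain nonorientable Riemannian manifolds. \emph{Pacific J. Math.} 2 (1952).

\bibitem{SS20} A.~Scott and P.~Seymour. A survey of $\chi$-boundedness. \emph{J. Graph Theory} 95 (2020).

\bibitem{Tis15} A.~Tiskin. Fast distance multiplication of unit-Monge matrices. \emph{Algorithmica} 71 (2015).

\bibitem{Voi95} M.~Voigt. A not 3-choosable planar graph without 3-cycles. \emph{Discrete Math.} 146 (1995).

\end{thebibliography}

\end{document}
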